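\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\TI}{\mathcal{T}_{I}}
\newcommand{\TD}{\mathcal{T}_{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[A direct approach to infinite collapses]{A direct approach to infinite
collapses with applications to $\cZ$-compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guilbault and Gulbrandsen that an
infinite sequence of compact collapses determines a homotopy negligible
compactification. The homotopy is given by one formula and checked by one
identity. A connectedness argument then shows that the result is a
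$\cZ$-compactification whenever the interiors of the stages cover the space.
This treats simplicial, cubical and CW complexes together.
\end{abstract}
\maketitle

In this paper, we simplify the passage from \emph{collapsibility} to
\emph{$\cZ$-compactifiability}. An elementary expansion attaches to a complex a
cell together with a free face, and an elementary collapse takes them away
again \cite{Coh73}. Guilbault and Gulbrandsen \cite{GuGu23} call a complex
\emph{collapsible} if it can be built from a vertex by a finite or infinite
sequence of expansions. Their main theorem, \cite[Th.5.7]{GuGu23}, concerns a
topological version of these moves, the \emph{compact collapses}. It says that
the inverse limit of a sequence of such maps can be pushed instantly into the
union of its terms. The consequence they place first is the following.

\begin{theorem}[{\cite[Th.0.1]{GuGu23}}]\label{Th: complexes}
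If a locally finite simplicial, cubical, or CW complex is collapsible, possibly
by infinitely many moves, then it has a $\cZ$-compactification.
\end{theorem}

We prove both results in full, using only elementary point-set topology. The
plan is to:

\begin{itemize}
\item[\textbf{i)}] write the required homotopy directly on the inverse limit,
as one of the given deformations applied after a projection, and

\item[\textbf{ii)}] show, from the connectedness of point preimages, that the
complex is open in the inverse limit and inherits its usual topology.
\end{itemize}

The only earlier proof known to us in this generality is the one in
\cite{GuGu23}. It defines a homotopy on every term by recursion, fits these into
a commutative ladder, passes to the limit, and recovers the properties of the
limit map from its coordinates. Step i) needs neither the recursion nor the
ladder, and the single identity (\ref{key}) gives both continuity and
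track-faithfulness. To get from there to Theorem \ref{Th: complexes}, that paper
develops a theory of \emph{insulated} sets, uses it to prove local compactness,
quotes the openness of locally compact dense subspaces, and verifies insulation
for simplicial complexes by means of open stars
\cite[Lemmas 1.4--1.6, Th.1.7, Props.1.11 and 3.5]{GuGu23}. Step ii) replaces
that chain by one paragraph. It also yields a criterion, Corollary
\ref{Cor: exhaustion}, in which there is no insulation to verify.

Several ingredients are borrowed. The compactification is that of
\cite{GuGu23}, and our formula describes the same homotopy as their
construction. They trace their argument to Brazas's proof that dendrites are
contractible \cite[Remark 5.8]{GuGu23}. The case of mapping telescopes goes back
to Chapman and Siebenmann \cite[\S 4]{ChSi76}; see also \cite{Kra76}. Compact
collapses were introduced by Ferry \cite{Fer80} under the name
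\emph{contractible retractions}. It is standard to regard the terms of a
sequence of retractions as retracts of its limit \cite{Fab05},\cite{MaPr15}, and
to run infinitely many deformations on dyadic intervals
\cite[Prop.0.16]{Hat02}. Finally, \cite[Lemma 4.7]{GuGu23} observes that a
collapse has trivial preimages over interior points, although the
compactification proofs there do not call on it. Step ii) reproves that
observation and shows that it does the work of the insulation theory.

Section \ref{Sec: setting} fixes notation, and Section \ref{Sec: collapses}
recalls compact collapses. The main theorem is proved in Section
\ref{Sec: compactifications}, and Theorem \ref{Th: complexes} in Section
\ref{Sec: applications}. No result of \cite{GuGu23} is used in the proofs.

\section{The general setting}\label{Sec: setting}

Let $C_{0}\subseteq C_{1}\subseteq\cdots$ be compact metric spaces, each a
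subspace of the next, with retractions $\rho_{i}:C_{i}\rightarrow C_{i-1}$. Put
\[
X=\bigcup_{i\geq0}C_{i}\qquad\text{and}\qquad
Y=\Big\{(y_{i})\in\prod_{i\geq0}C_{i}\ \Big|\ \rho_{i}(y_{i})=y_{i-1}
\text{ for all }i\geq1\Big\}.
\]
The inverse limit $Y$ is closed in the product, so it is compact and metrizable.
Write $\pi_{i}(y)=y_{i}$.

We regard $X$ as a subset of $Y$ by identifying $x\in C_{n}$ with the unique
$y\in Y$ that has $y_{i}=x$ for all $i\geq n$. On $C_{n}$ this identification is
continuous and has $\pi_{n}$ as a left inverse. So $C_{n}$ is a subspace of $Y$,
and $\pi_{n}$ retracts $Y$ onto it. Since each coordinate determines the earlier
ones,
\begin{equation}\label{projections}
\pi_{i-1}=\rho_{i}\pi_{i}\qquad\text{and}\qquad
\pi_{j}\pi_{i}=\pi_{j}\quad\text{for }j\leq i.
\end{equation}
In particular $\pi_{i}(y)\rightarrow y$, so $X$ is dense in $Y$.

Two topologies on $X$ appear in \cite{GuGu23}. The first, $\TI$, is the coarsest
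one that makes every $\pi_{i}|_{X}$ continuous. By the definition of the product
topology, this is the subspace topology from $Y$. Thus $Y$ is a compactification
of $X_{I}=(X,\TI)$; it is the one denoted $\overline{X_{I}}$ in \cite{GuGu23}.
The second topology, $\TD$, consists of the sets that meet every $C_{i}$ in an
open subset of $C_{i}$. Since the $C_{i}$ are subspaces of $Y$, we have
$\TI\subseteq\TD$.

The last clause of \cite[Th.5.7]{GuGu23} assumes one of the first three
conditions below. We will use only the fourth, which does not involve the
retractions.

\begin{itemize}
\item[\textbf{a)}] Every point of $X$ is \emph{insulated}: it lies in an open
subset $U$ of some $C_{j}$ with $X\cap\pi_{j}^{-1}(U)=U$.

\item[\textbf{b)}] The $\TI$-interiors of the $C_{i}$ cover $X$.

\item[\textbf{c)}] $\TI=\TD$.

\item[\textbf{d)}] The $\TD$-interiors of the $C_{i}$ cover $X$.
\end{itemize}

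\begin{lemma}\label{Lem: conditions}
Each of a), b) and c) implies d).
\end{lemma}

\begin{proof}
The set $U$ in a) belongs to $\TI$, and $\TI\subseteq\TD$, so
a)$\Rightarrow$b)$\Rightarrow$d). Under c), $\TD$ is metrizable. If $x\in C_{m}$
were interior to no $C_{n}$, it would be the limit of points $x_{n}\in X-C_{n}$,
$n\geq m$. But the set of these points misses $x$, and it is closed because it
meets each $C_{i}$ in a finite set.
\end{proof}

\section{Compact expansions and collapses}\label{Sec: collapses}

A \emph{deformation retraction} of $C$ onto $A$ is a homotopy
$\phi_{t}:C\rightarrow C$ that starts at $\id_{C}$, fixes $A$ pointwise, and
ends at a retraction $\rho:C\rightarrow A$. The parameter may run over any
nondegenerate compact interval. It is \emph{track-faithful} if
\[
\rho\,\phi_{t}=\rho\quad\text{for all }t,
\]
that is, if each \emph{track} $t\mapsto\phi_{t}(x)$ stays in one point preimage
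of $\rho$. When $C$ is a compact metric space, a retraction $\rho$ that arises
in this way is a \emph{compact collapse}, and $A\hookrightarrow C$ is a
\emph{compact expansion}.

The classical moves are examples \cite[\S 4]{GuGu23}. This fact is needed only
for Theorem \ref{Th: complexes}, and we include the usual radial projection
argument for completeness.

\begin{lemma}\label{Lem: elementary}
An elementary collapse of a finite simplicial, cubical, or CW complex $K$ to a
subcomplex $L$ is realized by a compact collapse $K\rightarrow L$.
\end{lemma}

\begin{proof}
In each category, the move comes with a simplex or cube
$Q\subseteq\mathbb{R}^{n}$ of dimension $n$, a facet $F$ (the free face), and a
characteristic map $f:Q\rightarrow K$. If $P$ is the union of the other facets,
then $f(P)\subseteq L$, and $f$ takes $Q-P$ bijectively onto $K-L$.

Put the origin just outside $Q$, near the center of $F$. Then
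$Q=\{\ell\geq1,\ g\leq1\}$ and $P=Q\cap\{g=1\}$, where $\ell$ is linear and $g$
is a maximum of linear functions. As $Q$ contains no ray, $g>0$ on $Q$. So
$h_{t}(x)=(1-t)x+tx/g(x)$ is a deformation retraction of $Q$ onto $P$, and
$h_{1}h_{t}=h_{1}$ because $h_{1}$ is constant along rays from the origin.

Since $h_{t}$ fixes $P$, the rules $\phi_{t}|_{L}=\id_{L}$ and
$\phi_{t}f=fh_{t}$ define $\phi_{t}:K\rightarrow K$. This homotopy is continuous
because, by compactness, $(L\sqcup Q)\times[0,1]\rightarrow K\times[0,1]$ is a
quotient map. It deformation retracts $K$ onto $L$, and
$\phi_{1}\phi_{t}=\phi_{1}$.
\end{proof}

\section{Compactifications}\label{Sec: compactifications}

A metrizable compactification $Y$ of a space $X$ is \emph{homotopy negligible}
if some homotopy $H:Y\times[0,1]\rightarrow Y$ has $H_{0}=\id_{Y}$ and
$H_{t}(Y)\subseteq X$ for all $t>0$. It is a \emph{$\cZ$-compactification} if,
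in addition, $X$ is open in $Y$. The following contains all the assertions of
\cite[Th.5.7]{GuGu23}.

\begin{theorem}\label{Th: main}
In the setting of Section \ref{Sec: setting}, suppose that every $\rho_{i}$ is a
compact collapse. Then there is a homotopy $H:Y\times[0,1]\rightarrow Y$ with
$H_{0}=\id_{Y}$ for which the following hold.

\begin{enumerate}
\item $H_{t}(Y)\subseteq X$ for all $t>0$, so $Y$ is a homotopy negligible
compactification of $X_{I}$.

\item For each $j\geq0$, $H|_{Y\times[0,2^{-j}]}$ is a track-faithful
deformation retraction of $Y$ onto $C_{j}$ ending at $\pi_{j}$. So $\pi_{j}$ is
a compact collapse.

\item $X_{I}$ deformation retracts onto each $C_{j}$.

\item If any one of a)--d) holds, then $\TI=\TD$ and $Y$ is a
$\cZ$-compactification of $X_{I}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $i\geq1$, let $\phi_{t}^{i}$ be a track-faithful deformation retraction from
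$\id_{C_{i}}$ to $\rho_{i}$, parametrized by $[2^{-i},2^{1-i}]$. Set
$H_{0}=\id_{Y}$ and
\[
H_{t}=\phi_{t}^{i}\,\pi_{i}\qquad\text{for }2^{-i}\leq t\leq2^{1-i}.
\]
The $i$th piece runs from $\pi_{i}$ to $\rho_{i}\pi_{i}=\pi_{i-1}$, so the
pieces match. It takes values in $C_{i}\subseteq X$, fixes $C_{i-1}$, and
satisfies
$\pi_{i-1}H_{t}=\rho_{i}\phi_{t}^{i}\pi_{i}=\rho_{i}\pi_{i}=\pi_{i-1}$. The
pieces with $i>j$ cover $(0,2^{-j}]$. Hence $H_{t}$ fixes $C_{j}$ for
$t\leq2^{-j}$ and, by (\ref{projections}),
\begin{equation}\label{key}
\pi_{j}H_{t}=\pi_{j}\qquad\text{for }0\leq t\leq2^{-j}.
\end{equation}
So the coordinate $\pi_{j}H$ is continuous on $Y\times[0,2^{-j}]$. It is also
continuous on $Y\times[2^{-j},1]$, where $H$ has finitely many pieces. Therefore
$H$ is continuous. Since $H_{2^{-j}}=\pi_{j}$, identity (\ref{key}) is also the
track-faithfulness claimed in (2). This proves (1) and (2), and (3) follows by
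restricting to $X$.

For (4) we may assume d), by Lemma \ref{Lem: conditions}. Let $U\in\TD$ be
contained in some $C_{j}$, let $u\in U$, and let $i>j$. The set
$\rho_{i}^{-1}(u)$ is connected, since each of its points is joined to $u$
within it by a track. But $u$ is isolated in this set, since $U$ is open in
$C_{i}$ and $\rho_{i}$ is the identity on $U$. Hence $\rho_{i}^{-1}(u)=\{u\}$.
A point $y\in Y$ with $y_{j}=u$ therefore has $y_{i}=u$ for all $i\geq j$, which
means that $y=u$. Thus $U=\pi_{j}^{-1}(U)$, and this is open in $Y$. By d),
every member of $\TD$ is a union of such sets $U$, and so is open in $Y$. It
follows that $\TD=\TI$ and that $X$ is open in $Y$.
\end{proof}

\begin{remark}
The equality $U=\pi_{j}^{-1}(U)$ shows that d) implies a). So for compact
collapses all four conditions are equivalent. For arbitrary retractions, d) is
strictly weaker than the others \cite[Cor.1.8]{GuGu23}. The shortcut is
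available because we compare the two topologies only after assuming that the
bonding maps are collapses.
\end{remark}

\section{Applications and examples}\label{Sec: applications}

In applications, $X$ comes with a topology of its own, and that is the one we
wish to compactify.

\begin{corollary}\label{Cor: exhaustion}
Let $X$ be a space covered by the interiors of compact metrizable subspaces
$C_{0}\subseteq C_{1}\subseteq\cdots$, and let
$\rho_{i}:C_{i}\rightarrow C_{i-1}$ be any compact collapses. Then their inverse
limit $Y$ is a $\cZ$-compactification of $X$, and $Y$ collapses compactly onto
each $C_{j}$.
\end{corollary}

\begin{proof}
A set is open in $X$ if and only if it meets every $C_{i}$ in a relatively open
set, because the interiors of the $C_{i}$ cover $X$. So the given topology is
$\TD$, condition d) holds, and Theorem \ref{Th: main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th: complexes}]
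More generally, let the locally finite complex $X$ be built from any finite
subcomplex $C_{0}$ by elementary expansions
$C_{0}\nearrow C_{1}\nearrow\cdots$. The $C_{i}$ are finite complexes, hence
compact and metrizable, and Lemma \ref{Lem: elementary} supplies compact
collapses $\rho_{i}$. (If the sequence is finite, continue it with identity
maps.) By local finiteness, each point has a neighborhood that meets only
finitely many cells, and so lies in some $C_{i}$. Now apply Corollary
\ref{Cor: exhaustion}.
\end{proof}

\begin{remark}
The supplement in \cite[\S 6.1]{GuGu23} that $Y$ is an ANR follows, as it does
there, from Hanner's theorem \cite{Han51}: a compact metric space is an ANR if,
for every $\varepsilon>0$, its identity map is homotopic, with tracks of
diameter less than $\varepsilon$, to a map that factors through an ANR. Indeed,
finite complexes are ANRs, and by (\ref{key}) the tracks of
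$H|_{Y\times[0,2^{-j}]}$ have diameter at most $2^{-j}$ in the metric
$\sup_{i}2^{-i}\min\{1,d_{i}(y_{i},z_{i})\}$, where $d_{i}$ is a metric for
$C_{i}$.
\end{remark}

\begin{example}
In a proper CAT(0) space, let $C_{i}$ be the closed ball of radius $i$ about a
base point. Sliding along geodesics toward that point collapses $C_{i}$
compactly onto $C_{i-1}$. In the mapping telescope of an inverse sequence of
compact metric spaces, let $C_{0}$ be the initial space and $C_{i}$ the union of
the first $i$ mapping cylinders, and slide along the cylinder lines. In both
cases $C_{i-1}$ lies in the interior of $C_{i}$, so Corollary
\ref{Cor: exhaustion} gives a $\cZ$-compactification at once.
\end{example}

\end{document}
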